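\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cD}{\overline\Delta}
\newcommand{\LAP}{\textup{LAP}}

\title[Local approximation along maps]{A Short Proof of the Local Approximation\\ Characterization of Oka Manifolds}
\author{Claude}
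\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
An, Du, Guo, Wang, and Xie proved that a complex manifold is Oka exactly when it has the local approximation property (\LAP). We give a short proof of this theorem. We formulate \LAP{} along a holomorphic map and show that it passes from constant maps to all maps from compact convex sets. A linear shear treats products, and a nearest-point estimate treats general convex sets. These two observations replace the polynomial dynamics and the induction across real faces in the earlier proof. The characterization by strong dominability and the removability of thin exceptional sets follow as well.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Oka theory studies complex manifolds that receive many holomorphic maps from Stein manifolds. It grew out of the work of Oka~\cite{Oka39} and Grauert~\cite{Grauert58} on fiber bundles and of Gromov~\cite{Gro89} on sprays. Forstneri\v c~\cite{F06,F09} showed that the standard forms of the Oka principle all follow from a single Runge-type condition; see his monograph~\cite{F17}. Kusakabe~\cite{Kus21} characterized that condition by the existence of dominating sprays over maps from convex sets. Recently An, Du, Guo, Wang, and Xie~\cite{ADGWX26}, building on a paper of OpenAI on K3 surfaces~\cite{OAI26}, showed that it can be tested at individual points of the target. The purpose of this paper is to simplify the proof of their theorem.

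\begin{definition}\label{def:oka}
A complex manifold $Y$ is \emph{Oka} if every holomorphic map to $Y$ from a neighborhood of a compact convex set $K\subset\C^m$, $m\geq1$, is a uniform limit on $K$ of holomorphic maps $\C^m\to Y$.
\end{definition}

Let $\Delta_r\subset\C$ be the open disc of radius $r$ about $0$.

\begin{definition}[{\cite[Definition~1.2]{ADGWX26}}]\label{def:lap}
Let $\dim Y=n$. The \emph{local approximation property} (\LAP) holds at $x\in Y$ if, for some open set $W\ni x$, some $\tau>0$, and some sequence $R_\nu\to\infty$, there are holomorphic maps
\[
 h_{j,\nu}:W\times\Delta_{R_\nu}\longrightarrow Y,\qquad h_{j,\nu}(y,0)=y,\qquad 1\leq j\leq n,
\]
whose limits $h_j=\lim_\nu h_{j,\nu}$ exist locally uniformly on $W\times\Delta_\tau$ and whose limiting velocities $\partial_th_j(x,0)$ form a basis of $T_xY$. We say that $Y$ satisfies \LAP{} if this holds at all of its points.
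\end{definition}

\begin{theorem}[{\cite[Theorem~1.3]{ADGWX26}}]\label{thm:main}
The Oka property and \LAP{} are equivalent for every complex manifold.
\end{theorem}

The difficult implication is that \LAP{} gives the Oka property. To prove it, we let the disc families depend on a source point.

\begin{definition}\label{def:along}
An open set $V\subset\C^m\times Y$ is an \emph{\LAP{} domain} if there are $\tau>0$ and finitely many holomorphic maps $h_1,\ldots,h_k:V\times\Delta_\tau\to Y$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item for every $(z,y)\in V$, one has $h_j(z,y,0)=y$ for all $j$, and the vectors $\partial_th_j(z,y,0)$ span $T_yY$;
\item for every $R>\tau$, each $h_j$ is a locally uniform limit on $V\times\Delta_\tau$ of holomorphic maps $V\times\Delta_R\to Y$.
\end{enumerate}
Let $f$ be a holomorphic map to $Y$ from a neighborhood of a compact convex set $K\subset\C^m$. We say that \emph{\LAP{} holds along $f$} on $K$ if the graph $\{(z,f(z)):z\in K\}$ is contained in an \LAP{} domain.
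\end{definition}

If \LAP{} holds at $x$, then it holds along every constant map with value $x$. Indeed, shrink $W$ until the velocities form a basis at each of its points, and take $V=\C^m\times W$. The following statement therefore contains the difficult half of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:along}
Suppose that \LAP{} holds along every constant map to $Y$. Then \LAP{} holds along every holomorphic map from a compact convex set to $Y$, and $Y$ is Oka.
\end{theorem}

Two further results of~\cite{ADGWX26} follow in a few lines. Recall that $Y$ is \emph{strongly dominable} if each of its points is a value $\Psi(a)$ of a holomorphic map $\Psi:\C^n\to Y$ with $d\Psi_a$ invertible.

\begin{corollary}[{\cite[Theorem~1.4]{ADGWX26}}]\label{cor:dom}
The Oka manifolds are exactly the strongly dominable ones.
\end{corollary}

\begin{corollary}[{\cite[Theorem~1.8]{ADGWX26}}]\label{cor:thin}
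Let $n=\dim Y\geq1$. If \LAP{} holds outside a subset of $Y$ of zero $(2n-1)$-dimensional Hausdorff measure, then $Y$ is Oka.
\end{corollary}

\subsection*{Relation to earlier work}
The argument of~\cite{ADGWX26}, like that of~\cite{OAI26}, has three stages. The first enlarges a disc in one source variable. The second reaches polydiscs through estimates for the iterates of high-degree polynomial automorphisms \cite[Sections~4--5]{ADGWX26}. The third reaches convex sets by an induction across real faces, which involves Stein neighborhoods of families of graphs, complexification of a real parameter, and a further gluing construction \cite[Section~6]{ADGWX26}.

We keep the first stage and prove it in the form we need. Lemma~\ref{lem:gluing} is Forstneri\v c's gluing of sprays \cite[Section~5.9]{F17}, applied to the centers only, as in \cite[Lemma~2.8]{OAI26} and \cite[Lemma~2.5]{ADGWX26}. Proposition~\ref{prop:cut} is Kusakabe's argument \cite[proof of Theorem~2.2]{Kus21}, with expanding discs in place of entire sprays as in \cite[Lemmas~3.2 and~3.4]{ADGWX26}. Lemma~\ref{lem:disc} is the construction with spokes and sectors of \cite[Proposition~2.9]{OAI26}, in the simultaneous form of \cite[Lemma~5.2]{ADGWX26}. No result of \cite{ADGWX26,Kus21,OAI26} is assumed.

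What is new is the replacement of the second and third stages by Proposition~\ref{prop:product} and Lemma~\ref{lem:box}. The proposition shears a chart in $n+1$ ways. Slightly tilted discs or lines were used to verify a local property at a single target point in \cite[Corollary~2.10]{OAI26}, \cite[Proposition~7.2]{ADGWX26}, and \cite[Section~2.2]{GKW26}. Here the tilt is made along a whole graph, so the conclusion has the same form as the hypothesis and the step can be repeated. The lemma adapts the nearest-point estimate behind Blackwell's approachability theorem for repeated games~\cite{Bla56}.

\subsection*{How to read the proof}
Section~\ref{sec:tools} recalls two standard tools. Section~\ref{sec:planar} shows that \LAP{} along a map allows one to remove a half-space constraint, and that \LAP{} along the boundary slices of a disc allows one to enlarge the disc. Section~\ref{sec:products} deduces that \LAP{} passes from the slices of a product to the product. Section~\ref{sec:convex} writes a convex set as an average of many copies of itself and applies the product statement to one copy at a time.

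\section{Charts and gluing}\label{sec:tools}

\subsection{Conventions}
The properties in question can be checked on components and are trivial in dimension zero. We therefore take $Y$ connected, of dimension $n\geq1$, with the distance of a complete Riemannian metric.

A \emph{convex set} always means a nonempty compact convex subset of some $\C^m$. Its closed Euclidean $\rho$-neighborhood is denoted by $K(\rho)$. We write $\OO(K,Y)$ for the maps holomorphic on a neighborhood of $K$. For $K\subset L$, let $\cA(K,L)$ be the set of maps in $\OO(K,Y)$ that are uniform limits on $K$ of maps in $\OO(L,Y)$. It is closed in $\OO(K,Y)$ under uniform convergence on $K$. The variable $v\in\C^n$ is measured in the maximum norm.

We use the approximation theorems of Runge, Mergelyan, and Oka--Weil, Cartan's Theorems~A and~B, and the following three classical facts. Holomorphic vector bundles on a convex domain are trivial~\cite{Grauert58}. A Stein submanifold of a complex manifold has a Stein open neighborhood~\cite{Siu76}. On a smoothly bounded strongly convex domain, the equation $\bar\partial w=\eta$ for bounded smooth $\bar\partial$-closed $(0,1)$-forms $\eta$ has a linear solution operator that is bounded in the supremum norms~\cite{Ker71}.

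\subsection{Coordinates along a graph}
A \emph{chart spray} over an open set $U\subset\C^m$ is a holomorphic map $F:U\times\Delta_r^n\to Y$ that is injective on every fiber $\{z\}\times\Delta_r^n$. Its \emph{center} is $f=F(\cdot,0)$. The map $(z,v)\mapsto(z,F(z,v))$ is then biholomorphic onto an open neighborhood of the graph of $f$. Thus, for compact $K\subset U$, every $g\in\OO(K,Y)$ close to $f$ on $K$ has the form $g(z)=F(z,v(z))$ with $v$ holomorphic and small on $K$.

\begin{lemma}\label{lem:chart}
Let $K$ be a convex set and $f\in\OO(K,Y)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is a chart spray $F$ with center $f$ over a neighborhood of $K$.
\item Suppose that $\Theta\in\OO(K\times\{0\},Y)$, where $0\in\C^k$, that $\Theta(\cdot,0)=f$, and that $\partial_a\Theta(z,0):\C^k\to T_{f(z)}Y$ is onto for all $z\in K$. Then one may take $F(z,v)=\Theta(z,M(z)v)$ for a holomorphic $k\times n$ matrix $M$.
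\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ be a small convex open neighborhood of $K$. For (2), choose a frame of $f^*TY$ over $U$ and lift it through $\partial_a\Theta(\cdot,0)$ by Theorem~B. The lifts are the columns of $M$. By the inverse function theorem and compactness, $\Theta(z,M(z)v)$ is a chart spray for $z$ near $K$ and small $v$.

For (1), take a Stein neighborhood of the graph of $f$ in $U\times Y$. By Theorem~A it carries finitely many holomorphic vector fields tangent to the factor $Y$ that span $TY$ along the graph over $K$. Composing their local flows gives a map $\Theta$ as in (2).
\end{proof}

\subsection{Gluing a convergent sequence}

\begin{lemma}\label{lem:gluing}
Let $A,B\subset\C^m$ be open sets covering a convex set $L$. Let $F:A\times\Delta_r^n\to Y$ be a chart spray, and let $G_\nu:B\times\Delta_r^n\to Y$ be holomorphic maps that converge to $F$ locally uniformly on $(A\cap B)\times\Delta_r^n$. Then, for large $\nu$, there are $f_\nu\in\OO(L,Y)$ with
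\[
 f_\nu(z)=F(z,a_\nu(z))\quad\text{on }L\setminus B,\qquad
 f_\nu(z)=G_\nu(z,b_\nu(z))\quad\text{on }L\setminus A,
\]
where $a_\nu$ and $b_\nu$ tend to zero uniformly.
\end{lemma}
\begin{proof}
Choose a smoothly bounded strongly convex domain $\Omega$ with $L\subset\Omega\Subset A\cup B$, and open sets $A'\Subset A$ and $B'\Subset B$ covering $\overline\Omega$. Let $\chi$ be a smooth function equal to $0$ near $\overline\Omega\setminus B'$ and to $1$ near $\overline\Omega\setminus A'$. Put $C=\Omega\cap A'\cap B'$. For a bounded holomorphic map $u:C\to\C^n$, extend $u\bar\partial\chi$ by zero to $\Omega$ and solve $\bar\partial w=u\bar\partial\chi$ with the bounded linear operator above. Extending the products by zero, we obtain holomorphic maps
\[
 \alpha u=\chi u-w\quad\text{on }\Omega\cap A',\qquad
 \beta u=(\chi-1)u-w\quad\text{on }\Omega\cap B'.
\]
The operators $\alpha,\beta$ are linear and bounded, and $\alpha u-\beta u=u$ on $C$.

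Since $C\Subset A\cap B$, for large $\nu$ we can write
\[
 G_\nu(z,v)=F(z,v+c_\nu(z,v))\qquad\text{on }C\times\Delta_{r/2}^n,
\]
with $c_\nu$ holomorphic and $\delta_\nu=\sup|c_\nu|\to0$. By Cauchy's estimates, the Lipschitz constant of $c_\nu$ in $v\in\Delta_{r/4}^n$ is $O(\delta_\nu)$. Hence, for large $\nu$, the map $u\mapsto c_\nu(\cdot,\beta u)$ is a contraction of the ball $\{\sup_C|u|\leq\delta_\nu\}$. Let $u_\nu$ be its fixed point, and set $a_\nu=\alpha u_\nu$ and $b_\nu=\beta u_\nu$. On $C$ we have $a_\nu=b_\nu+c_\nu(\cdot,b_\nu)$. Thus $F(\cdot,a_\nu)$ and $G_\nu(\cdot,b_\nu)$ agree there, and together they define $f_\nu$ on $\Omega$.
\end{proof}

\section{From disc families to planar extension}\label{sec:planar}

In this section we turn \LAP{} along maps into approximation statements. Nothing is assumed about $Y$ beyond the stated hypotheses.

\subsection{Pullback and stability}

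\begin{lemma}\label{lem:basic}
Let $K\subset\C^m$, $K'\subset\C^{m'}$, and $D\subset\C$ be convex sets.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If \LAP{} holds along $f$ on $K$, and $\pi:\C^{m'}\to\C^m$ is holomorphic with $\pi(K')\subset K$, then \LAP{} holds along $f\circ\pi$ on $K'$.
\item Let $F(z,s,v)$ be a chart spray with center $f\in\OO(K\times D,Y)$. Suppose that \LAP{} holds along $f(\cdot,s)$ on $K$ for every $s\in\partial D$. If $\rho>0$ is small enough, then \LAP{} holds along $F$ on $K(\rho)\times(a+\cD_\rho)\times\cD_\rho^n$ for every $a\in\partial D$.
\end{enumerate}
\end{lemma}
\begin{proof}
The preimage of an \LAP{} domain under $\pi\times\operatorname{id}_Y$ is an \LAP{} domain, with the families $h_j(\pi(z),y,t)$. This proves (1).

For (2), let $s_0\in\partial D$, and let $V$ be an \LAP{} domain containing the graph of $f(\cdot,s_0)$. There is $\rho_0>0$ such that $(z,F(z,s,v))\in V$ whenever $z\in K(\rho_0)$, $|s-s_0|\leq2\rho_0$, and $|v|\leq\rho_0$. On this set, the graph of $F$ lies in the preimage of $V$ under $(z,s,v,y)\mapsto(z,y)$, which is an \LAP{} domain. Cover $\partial D$ by finitely many of the discs $s_0+\Delta_{\rho_0}$, and take $\rho$ smaller than all their radii.
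\end{proof}

By (1), we may freely reorder factors and change affine coordinates in the source.

\subsection{Extension across one cut}

\begin{proposition}\label{prop:cut}
Let $L\subset\C^m$ be a convex set, $\ell$ a complex affine function, and $K=L\cap\{\Re\ell\leq0\}\neq\varnothing$. If \LAP{} holds along $f$ on $K$, then $f\in\cA(K,L)$.
\end{proposition}
\begin{proof}
Write $\cA=\cA(K,L)$.

\smallskip
\noindent\emph{Step 1: moving along one family.}
Let $V$ be an \LAP{} domain and $h:V\times\Delta_\tau\to Y$ one of its families. Suppose that $g\in\cA$ has its graph over $K$ in $V$, and that $\varphi\in\OO(K,\C)$ satisfies $|\varphi|<\tau$ on $K$. We claim that
\begin{equation}\label{eq:substitution}
 z\longmapsto h(z,g(z),\varphi(z))\quad\text{belongs to }\cA.
\end{equation}
Since $\cA$ is closed, we may assume that $g\in\OO(L,Y)$ and that $\varphi$ is a polynomial. Let $F:U\times\Delta_r^n\to Y$ be a chart spray with center $g$ over a bounded neighborhood $U$ of $L$, and put
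\[
 A=U\cap\{\Re\ell>\delta\},\qquad B=U\cap\{\Re\ell<2\delta\}.
\]
If $U$, $r$, and $\delta>0$ are small enough, then $(z,F(z,v))\in V$ on $B\times\Delta_r^n$.

Runge's theorem gives polynomials $p_\nu$ in one variable that tend uniformly to $1$ on $\ell(K)$ and to $0$ on $\ell(A)$. The functions $\psi_\nu=\varphi\cdot(p_\nu\circ\ell)$ then tend uniformly to $\varphi$ on $K$ and to $0$ on $A$. Choose $R_\nu>\tau+\sup_U|\psi_\nu|$. By Definition~\ref{def:along}(ii) and a diagonal choice, there are holomorphic maps $H_\nu:V\times\Delta_{R_\nu}\to Y$ converging to $h$ locally uniformly on $V\times\Delta_\tau$. Set
\[
 G_\nu(z,v)=H_\nu(z,F(z,v),\psi_\nu(z)),\qquad (z,v)\in B\times\Delta_r^n.
\]
Over $A\cap B$ these maps converge locally uniformly to $h(z,F(z,v),0)=F(z,v)$. Lemma~\ref{lem:gluing} gives maps in $\OO(L,Y)$ that equal $G_\nu(z,b_\nu(z))$ on $K\subset L\setminus A$. They converge uniformly on $K$ to $h(z,g(z),\varphi(z))$, which proves \eqref{eq:substitution}.

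\smallskip
\noindent\emph{Step 2: openness.}
Suppose that $g\in\cA$ and that \LAP{} holds along $g$, with families $h_1,\ldots,h_k$. For small $a\in\C^k$, define
\[
 \Theta_0(z,a)=g(z),\qquad \Theta_j(z,a)=h_j(z,\Theta_{j-1}(z,a),a_j).
\]
If $a\in\OO(K,\C^k)$ is small on $K$, then $k$ applications of \eqref{eq:substitution} show that $z\mapsto\Theta_k(z,a(z))$ belongs to $\cA$. The derivatives $\partial_{a_j}\Theta_k(z,0)=\partial_th_j(z,g(z),0)$ span $T_{g(z)}Y$. By Lemma~\ref{lem:chart}(2), every map in $\OO(K,Y)$ close enough to $g$ on $K$ has this form, and so belongs to $\cA$.

\smallskip
\noindent\emph{Step 3: connectedness.}
Fix $z_0\in K$ and put $f_\theta(z)=f(z_0+\theta(z-z_0))$ for $0\leq\theta\leq1$. By Lemma~\ref{lem:basic}(1), \LAP{} holds along each $f_\theta$. The set $\{\theta:f_\theta\in\cA\}$ is closed, and it is open by Step~2. It contains $0$ because $f_0$ is constant, so it contains $1$.
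\end{proof}

\subsection{Enlarging a disc}

The exponential function converts extension from a half-plane into extension from a disc.

\begin{lemma}\label{lem:small}
Let $X$ be a convex set, and suppose that \LAP{} holds along $F$ on $X\times(a+\cD_{4\rho})$. Then $F\in\cA(X\times(a+\cD_\rho),X\times E)$ for every closed disc $E\supset a+\cD_\rho$.
\end{lemma}
\begin{proof}
We may take $a=0$ and $\rho=1/4$. The entire function $\pi(\zeta)=(2e^\zeta-1)/3$ maps $\{\Re\zeta\leq0\}$ into $\cD_1$. Near $\cD_{1/4}$ it has the right inverse $\lambda(s)=\log((1+3s)/2)$, and $\Re\lambda\leq\log(7/8)<0$ on $\cD_{1/4}$. Choose a polynomial $q$ close to $\lambda$ on $\cD_{1/4}$, with $\Re q<0$ there, and choose $T$ with $q(E)\subset\Delta_T$.

By Lemma~\ref{lem:basic}(1) and Proposition~\ref{prop:cut}, there are $G_\nu\in\OO(X\times\cD_T,Y)$ converging uniformly to $F(x,\pi(\zeta))$ on the part of $X\times\cD_T$ where $\Re\zeta\leq0$. The maps $G_\nu(x,q(s))$ are holomorphic near $X\times E$ and converge to $F(x,\pi(q(s)))$ on $X\times\cD_{1/4}$. The last map tends to $F$ as $q$ tends to $\lambda$.
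\end{proof}

\begin{lemma}\label{lem:disc}
Let $K\subset\C^m$ and $D\subset\C$ be convex sets, with $\Int D\neq\varnothing$, and let $f\in\OO(K\times D,Y)$. Suppose that \LAP{} holds along $f(\cdot,s)$ for every $s\in\partial D$. Then $f\in\cA(K\times D,K\times\cD_R)$ whenever $D\subset\Delta_R$.
\end{lemma}
\begin{proof}
Let $F(z,s,v)$ be a chart spray with center $f$. By Lemma~\ref{lem:basic}(2), we can fix $\rho>0$ such that $F$ is defined near $K(\rho)\times D(4\rho)\times\cD_\rho^n$ and \LAP{} holds along $F$ on $K(\rho)\times(a+\cD_{4\rho})\times\cD_\rho^n$ for all $a\in\partial D$.

From an interior point of $D$, draw finitely many rays that divide $\partial D$ into closed arcs $\gamma_i$ of diameter less than $\rho/2$, and pick $a_i\in\gamma_i$. Let $S$ be the union of $D$ and the parts of these rays in $\cD_{R+1}$. Then $\Delta_{R+1}\setminus S$ is a disjoint union of open sectors $B_i$, one beyond each arc $\gamma_i$. Let $\sigma:S\to D$ be the retraction that is constant on each ray outside $D$. It maps $S\cap\overline B_i$ to $\gamma_i$.

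The set $S$ has connected complement, and $\sigma$ is continuous on $S$ and holomorphic on $\Int S=\Int D$. Given $0<\epsilon<\rho/2$, Mergelyan's theorem provides a polynomial $p$ with $|p-\sigma|<\epsilon$ on $S$. By continuity, $S$ has an open neighborhood $A$ such that
\[
 p(A)\subset D(\rho),\qquad p(A\cap B_i)\subset a_i+\Delta_\rho\quad\text{for all }i.
\]
Let $E$ be a closed disc containing $D(\rho)$ and $p(\cD_{R+1})$. Lemma~\ref{lem:small}, with $X=K(\rho)\times\cD_\rho^n$, gives maps $F_{i,\nu}$ holomorphic near $K(\rho)\times E\times\cD_\rho^n$ that converge uniformly to $F$ on $K(\rho)\times(a_i+\cD_\rho)\times\cD_\rho^n$.

Put $U=\Int K(\rho)$. The open sets $U\times A$ and $U\times\bigcup_iB_i$ cover $K\times\cD_R$. Over the first take the chart spray $F(z,p(s),v)$, and over the second take
\[
 G_\nu(z,s,v)=F_{i,\nu}(z,p(s),v)\qquad(s\in B_i).
\]
These satisfy the hypothesis of Lemma~\ref{lem:gluing} with $r=\rho$. Since $D$ meets no $B_i$, the glued maps in $\OO(K\times\cD_R,Y)$ converge uniformly on $K\times D$ to $f(z,p(s))$. As $|p(s)-s|<\epsilon$ on $D$, the lemma follows on letting $\epsilon\to0$.
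\end{proof}

\section{From slices to products}\label{sec:products}

Lemma~\ref{lem:disc} prolongs a chart spray only in the direction of the scalar variable $s$. However, it applies equally well to a slightly sheared copy of the same chart. A few shears already supply every direction in the target.

\begin{proposition}\label{prop:product}
Let $K\subset\C^m$ and $D\subset\C$ be convex sets, and let $f\in\OO(K\times D,Y)$. If \LAP{} holds along $f(\cdot,s)$ on $K$ for every $s\in\partial D$, then \LAP{} holds along $f$ on $K\times D$.
\end{proposition}
\begin{proof}
Let $F(z,s,v)$ be a chart spray with center $f$. By Lemma~\ref{lem:basic}, we can fix $\rho>0$ such that $F$ is defined near $K(\rho)\times D(2\rho)\times\cD_{3\rho}^n$ and \LAP{} holds along $F(\cdot,s,\cdot)$ on $K(\rho)\times\cD_{3\rho}^n$ for every $s\in\partial D(2\rho)$. Choose $\epsilon>0$ with $\epsilon|s|\leq\rho$ on $D(2\rho)$. Let $e_1,\ldots,e_n$ be the standard basis of $\C^n$, put $e_0=0$, and define
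\[
 F_j(z,s,v)=F(z,s,v+\epsilon se_j)\quad\text{on }K(\rho)\times D(2\rho)\times\cD_{2\rho}^n,
 \qquad 0\leq j\leq n.
\]
For fixed $s$, the shear is a translation in $v$. Hence \LAP{} holds along $F_j(\cdot,s,\cdot)$ for $s\in\partial D(2\rho)$. Apply Lemma~\ref{lem:disc} with $K(\rho)\times\cD_{2\rho}^n$ and $D(2\rho)$ in place of $K$ and $D$. For every large $R$, it makes $F_j$ a uniform limit of maps $F_{j,\nu}$ holomorphic near $K(\rho)\times\cD_R\times\cD_{2\rho}^n$.

The set
\[
 V=\{(z,s,F(z,s,v)):z\in\Int K(\rho),\ s\in\Int D(\rho),\ v\in\Delta_\rho^n\}
\]
is an open neighborhood of the graph of $f$. On $V$, the equation $y=F(z,s,v)$ defines $v$ as a holomorphic function of $(z,s,y)$. For $|t|<\rho$, set
\begin{equation}\label{eq:shear}
 h_j(z,s,y,t)=F_j(z,s+t,v-\epsilon se_j)=F(z,s+t,v+\epsilon te_j).
\end{equation}
The second expression gives $h_j(z,s,y,0)=y$ and, at $t=0$,
\[
 \partial_th_j-\partial_th_0=\epsilon\,\partial_{v_j}F(z,s,v),\qquad 1\leq j\leq n.
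\]
These vectors form a basis of $T_yY$, so Definition~\ref{def:along}(i) holds. In the first expression in \eqref{eq:shear}, replace $F_j$ by $F_{j,\nu}$. The resulting maps are holomorphic on $V\times\Delta_{R'}$, where $R'=R-\max_{D(\rho)}|s|$, and converge to $h_j$ on $V\times\Delta_\rho$. Since $R$ is arbitrarily large, (ii) holds as well. Thus $V$ is an \LAP{} domain.
\end{proof}

A \emph{box} in $\C^q$ is a product $D_1\times\cdots\times D_q$ of planar convex sets in some system of complex linear coordinates.

\begin{corollary}\label{cor:boxes}
Let $K$ be a convex set, $P$ a box, and $f\in\OO(K\times P,Y)$. If \LAP{} holds along $f(\cdot,s)$ for every $s\in P$, then it holds along $f$.
\end{corollary}
\begin{proof}
We use induction on $q$. For fixed $s_q\in D_q$, the inductive hypothesis gives \LAP{} along the restriction of $f$ to $K\times D_1\times\cdots\times D_{q-1}\times\{s_q\}$. Now apply Proposition~\ref{prop:product} in the variable $s_q$.
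\end{proof}

\section{From products to convex approximation}\label{sec:convex}

A box containing a convex set $K$ need not fit in the domain of a map defined near $K$. We therefore write $K=\frac1N(K+\cdots+K)$ and replace the summands by boxes one at a time. Each box is oriented according to the error accumulated so far. Then only the squares of the errors add up, and the total error is $O(N^{-1/2})$.

\subsection{Choosing the boxes}
Let $K\subset\C^m$ be a convex set of Euclidean diameter $d$. For integers $j\geq0$, put
\[
 C_j=\{c\in\C^m:\dist(c,jK)^2\leq jmd^2\},
\]
where $jK=\{jz:z\in K\}$. In particular, $C_0=\{0\}$.

\begin{lemma}\label{lem:box}
For every $c\in C_j$ there is a box $P\supset K$ with $c+P\subset C_{j+1}$.
\end{lemma}
\begin{proof}
Choose $a\in K$ such that $ja$ is the point of $jK$ nearest to $c$, and put $u=c-ja$. Then
\begin{equation}\label{eq:support}
 \Re\langle z-a,u\rangle\leq0\qquad(z\in K).
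\end{equation}
For $j\geq1$ this follows from convexity, and for $j=0$ we have $u=0$. Take unitary coordinates in which $u$ lies on the first axis, and let $P$ be the product of the $m$ coordinate projections of $K$. Inequality \eqref{eq:support} involves only the first coordinate of $z$, so it holds on all of $P$. Also $|s-a|^2\leq md^2$ for $s\in P$. Therefore
\[
 |c+s-(j+1)a|^2=|u|^2+2\Re\langle s-a,u\rangle+|s-a|^2\leq(j+1)md^2.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:along}]
\emph{Step 1: \LAP{} holds along every map.}
Let $K\subset\C^m$ be a convex set and $f\in\OO(K,Y)$. Choose $N$ so large that $f$ is holomorphic near $K(\eta)$, where $\eta=d\sqrt{m/N}$. For $0\leq j\leq N$ and $c\in C_j$, define
\[
 f_{j,c}(z)=f\Bigl(\frac{c+(N-j)z}{N}\Bigr),\qquad z\in K.
\]
The argument lies in $K(\eta)$, because $jK+(N-j)K=NK$ and $\dist(c,jK)\leq d\sqrt{Nm}$. We show by descending induction on $j$ that \LAP{} holds along $f_{j,c}$ for all $c\in C_j$.

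The maps $f_{N,c}$ are constant, so the case $j=N$ is the hypothesis. Let $j<N$ and $c\in C_j$, and take the box $P$ from Lemma~\ref{lem:box}. The map
\[
 \Phi(z,s)=f\Bigl(\frac{c+s+(N-j-1)z}{N}\Bigr)=f_{j+1,c+s}(z)
\]
is holomorphic near $K\times P$. By induction, \LAP{} holds along each slice $\Phi(\cdot,s)$, and by Corollary~\ref{cor:boxes} it holds along $\Phi$. Since $K\subset P$ and $\Phi(z,z)=f_{j,c}(z)$, Lemma~\ref{lem:basic}(1) gives \LAP{} along $f_{j,c}$. This completes the induction, and $f_{0,0}=f$.

\smallskip
\noindent\emph{Step 2: approximation by entire maps.}
Let $f$ be holomorphic on an open neighborhood $U$ of a convex set $K$, and let $L\supset K$ be a closed ball. Since $L\setminus U$ is compact, there are finitely many half-spaces $H_i=\{\Re\ell_i\leq0\}$ containing $K$ such that $L\cap H_1\cap\cdots\cap H_k\subset U$. Put $Q_i=L\cap H_1\cap\cdots\cap H_i$ and $Q_0=L$. By Step~1 and Proposition~\ref{prop:cut},
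\[
 \OO(Q_i,Y)=\cA(Q_i,Q_{i-1}),\qquad 1\leq i\leq k.
\]
Starting from $f\in\OO(Q_k,Y)$ and approximating $k$ times, we find that $f\in\cA(K,L)$.

Now exhaust $\C^m$ by closed balls $L_1\subset L_2\subset\cdots$ containing $L_0=K$, and let $\epsilon>0$. Beginning with $f_0=f$, choose $f_\nu\in\OO(L_\nu,Y)$ within $2^{-\nu}\epsilon$ of $f_{\nu-1}$ on $L_{\nu-1}$. As $Y$ is complete, the sequence converges locally uniformly to a holomorphic map $\C^m\to Y$ within $\epsilon$ of $f$ on $K$. Hence $Y$ is Oka.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:dom}]
If $Y$ satisfies \LAP, then \LAP{} holds along constant maps, and $Y$ is Oka by Theorem~\ref{thm:along}.

Suppose that $Y$ is Oka, and let $x\in Y$. Take a coordinate parametrization $\phi$ defined near $\cD_2^n$ with $\phi(0)=x$, and approximate it on $\cD_2^n$ by a holomorphic map $\Psi:\C^n\to Y$. If the approximation is close, then $\phi^{-1}\circ\Psi$ is $C^1$-close to the identity on $\cD_1^n$, so it has a zero at which its differential is invertible. Thus $Y$ is strongly dominable.

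Finally, suppose that $\Psi:\C^n\to Y$ is holomorphic, $\Psi(a)=x$, and $d\Psi_a$ is invertible. Let $\lambda$ be a local inverse of $\Psi$ near $x$. The families $h_{j,\nu}(y,t)=\Psi(\lambda(y)+te_j)$, which do not depend on $\nu$, give \LAP{} at $x$. Hence strong dominability implies \LAP.
\end{proof}

\subsection{Thin exceptional sets}

\begin{proof}[Proof of Corollary~\ref{cor:thin}]
Let $Z$ be the exceptional set and $x\in Y$. We select a circle as in \cite[Section~7.1]{ADGWX26}. On a punctured coordinate ball about $x$, the map $w\mapsto([w],|w|)$ is locally Lipschitz and has open image in the $(2n-1)$-dimensional manifold $\PP^{n-1}\times(0,\infty)$. The image of $Z$ has measure zero, so some fiber of this map misses $Z$. The fiber is a circle bounding a holomorphic disc $\phi\in\OO(\cD_1,Y)$ with $\phi(0)=x$.

Apply Proposition~\ref{prop:product} to $f(z,s)=\phi(s)$, with $K$ a point and $D=\cD_1$. It gives \LAP{} along $f$. By Lemma~\ref{lem:basic}(1), \LAP{} then holds along every constant map with value $x$. Since $x$ was arbitrary, Theorem~\ref{thm:along} applies.
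\end{proof}

\end{document}
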